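\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\diam}{\mathop{\mathrm{diam}}\nolimits}
\newcommand{\ddc}{dd^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}

\title[]{Entropy of the equilibrium measure of meromorphic self-maps on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a dominant meromorphic self-map of a compact complex manifold $X$ of dimension $k$, whose dynamical degrees satisfy $d_k>d_{k-1}$. We prove that its equilibrium measure has entropy exactly $\log d_k$, which answers a question of Vu. More precisely, the system is isomorphic to the one-sided Bernoulli shift on $d_k$ symbols, its Lyapunov exponents are at least $\frac12\log(d_k/d_{k-1})$, and the preimages of every point outside the postcritical set equidistribute. The equilibrium measure is the unique measure of maximal entropy when $X$ has algebraic dimension at least $k-1$. On an arbitrary $X$, the same holds among adapted measures when $d_k$ exceeds all the other degrees. We also give an automorphism whose dynamical degrees are not log-concave.
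\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32H50, 37F80, 37A35, 32U40.

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $k\ge2$, $\omega$ is a Hermitian form on $X$, and $f$ is a dominant meromorphic self-map of $X$. The dynamical degrees
$$d_q=d_q(f):=\limsup_{n\to\infty}\Big(\int_X (f^n)^*\omega^q\wedge\omega^{k-q}\Big)^{1/n},\qquad 0\le q\le k,$$
do not depend on $\omega$, and $d_k$ is the number of preimages of a general point.

Suppose that $d_k>d_{k-1}$. Vu \cite[Theorem 1.1]{Vu} proved that $d_k^{-n}(f^n)^*\nu$ converges to a fixed probability measure $\mu_f$ whenever $\nu$ has total mass one and a density in $L^{2k+1}$. This \emph{equilibrium measure} integrates every quasi-p.s.h. function, so it gives no mass to proper analytic subsets. It is invariant, satisfies $f^*\mu_f=d_k\mu_f$, and has entropy at least $\log d_k$. Vu left open whether the entropy equals $\log d_k$, and whether $d_k>d_{k-1}$ forces $d_k>d_q$ for all $q<k$. On K\"ahler manifolds both facts are known, and their proofs use cohomology.

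Let $I$ be the indeterminacy set of $f$, and $\Cc$ the union of $I$ and the critical set. Images of analytic sets are taken through the graph of $f$. Put
$$\Sigma=\Sigma_1:=f(\Cc),\qquad \Sigma_{n+1}:=\Sigma\cup f(\Sigma_n),\qquad \Pc:=\bigcup_{n\ge1}\Sigma_n .$$
The \emph{postcritical set} $\Pc$ is a countable union of proper analytic subsets. Our first result needs no assumption beyond that of \cite{Vu}.

\begin{theorem}\label{th1}
Assume that $d_k>d_{k-1}$. Then the following properties hold.

$(i)$ For every complex measure $\nu$ with $\nu(X)=1$ and $|\nu|(\Pc)=0$, the sequence $d_k^{-n}(f^n)^*\nu$ converges weakly to $\mu_f$. This applies to the Dirac mass at any point outside $\Pc$.

$(ii)$ Every Lyapunov exponent of $\mu_f$ is at least $\frac12\log(d_k/d_{k-1})$.

$(iii)$ The entropy of $\mu_f$ is equal to $\log d_k$. Moreover, $(X,f,\mu_f)$ is measurably isomorphic to the one-sided shift on $d_k$ symbols with its uniform Bernoulli measure.
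\end{theorem}

The bound in $(ii)$ is attained by the doubling map of a complex torus. For K\"ahler manifolds, $(i)$, $(ii)$ and the value of the entropy are due to Briend--Duval \cite{BD}, Guedj \cite{Guedj}, Dinh--Sibony \cite{DS05,DSbook} and Dinh--Nguy\^en--Truong \cite{DNT}. The last paper also describes the exceptional points more precisely than $(i)$ does. The isomorphism in $(iii)$ was proved by Heicklen--Hoffman \cite{HH} on $\P^1$ and by Briend \cite{Briend} for endomorphisms of $\P^k$. For meromorphic maps it does not seem to have been recorded, even in the K\"ahler case.

We next compare $\mu_f$ with the other invariant measures. By an \emph{invariant measure} we mean a probability measure $\nu$ with $\nu(I)=0$ and $f_*\nu=\nu$. Its entropy is denoted by $h(\nu)$. We call $\nu$ \emph{adapted} if $\log\dist(\cdot,I)\in L^1(\nu)$. This is no condition when $f$ is holomorphic, and it allows $\nu$ to charge the critical set. An adapted ergodic measure has Lyapunov exponents $\chi_1\ge\dots\ge\chi_k\ge-\infty$, counted with complex multiplicity.

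\begin{theorem}\label{th2}
Let $\nu$ be an adapted ergodic measure with exactly $u$ positive Lyapunov exponents. Then $h(\nu)\le\log d_u$. If $d_k>d_{k-1}$, $u\ge k-1$ and $\nu\ne\mu_f$, then $h(\nu)<\log d_k$.

Consequently, if $d_k>d_q$ for all $q<k$, then $\mu_f$ is the unique measure of maximal entropy among adapted measures. If in addition $f$ is holomorphic, its topological entropy is $\log d_k$.
\end{theorem}

On a large class of manifolds, we can drop both adaptedness and the assumption on the lower degrees. Let $a(X)$ denote the algebraic dimension of $X$.

\begin{theorem}\label{th3}
Assume that $d_k>d_{k-1}$ and $a(X)\ge k-1$. Then every invariant measure other than $\mu_f$ has entropy smaller than $\log d_k$.
\end{theorem}

This covers the standard Hopf manifolds, the Calabi--Eckmann manifolds, the Iwasawa manifold, and every manifold bimeromorphic to one of them.

One would like Theorem \ref{th3} to hold for every $X$. We have neither a proof nor a counterexample. By our results, an ergodic counterexample needs $a(X)\le k-2$, and it is either non-adapted or has at least two non-positive exponents. The problem is tied to Vu's second question, which also remains open. Indeed, for holomorphic $f$, Kozlovski's formula \cite{Koz} says that the topological entropy is $\max_q\log d_q$. So for such maps $\mu_f$ has maximal entropy exactly when $d_q\le d_k$ for all $q$, and Theorem \ref{th3} proves these inequalities when $a(X)\ge k-1$. In the K\"ahler case they follow from the concavity of $q\mapsto\log d_q$. In Section \ref{sec-ex} we show that this concavity is false in general.

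Our inverse branches are built by the area method of \cite{BD}, combined with the Sibony--Wong theorem as in \cite{DSbook,DNT}. Those works control the obstruction by Lelong numbers, which are not available for the non-closed forms $(f^n)_*\omega$. We use closed currents only to count ramification, and we control areas by moving the center of the discs. The inequality $h(\nu)\le\log d_u$ is modelled on Newhouse \cite{New}, Kozlovski \cite{Koz} and De Th\'elin \cite{DT}. The K\"ahler argument of \cite{DT} bounds mixed volumes involving many iterates by cohomology, whereas ours involves only the times $0$ and $n$. For recent uniqueness results on K\"ahler manifolds when an intermediate degree dominates, see Luo--Zhou \cite{LZ}.

Section \ref{sec-br} proves parts $(i)$ and $(ii)$ of Theorem \ref{th1}. Section \ref{sec-ent} proves part $(iii)$ and Theorem \ref{th2}, and Section \ref{sec-alg} proves Theorem \ref{th3}.

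\section{Inverse branches}\label{sec-br}

In this section $d:=d_k>d_{k-1}$. The signs $\lesssim$ and $\gtrsim$ denote inequalities up to a constant independent of $n$, and $\B_r$ is the ball of center $0$ and radius $r$ in $\C^k$. By \cite{Gau}, we may assume that $\omega$ is a Gauduchon metric, that is, $\ddc\omega^{k-1}=0$. The mass of a positive $(1,1)$-current $T$ is $\|T\|:=\int T\wedge\omega^{k-1}$. Put $\Lambda^n:=d^{-n}(f^n)_*$ and fix $\delta$ with $d_{k-1}/d<\delta<1$. Then
\begin{equation}\label{eq-mass}
\|\Lambda^n\omega\|\lesssim\delta^n .
\end{equation}

Over $X\setminus\Sigma$, the graph of $f$ is an unramified covering of degree $d$. We identify it with $f:X'\to X\setminus\Sigma$, where $X'\subset X\setminus\Cc$ is Zariski open, and preimages will refer to this covering. Likewise, the graph of $f^n$ is an unramified covering of degree $d^n$ over $X\setminus\Sigma_n$.

If $a\notin\Pc$, the preimages of $a$ are also outside $\Pc$. So the sets $f^{-n}(a)$ are the levels of a tree in which each vertex has $d$ children. A \emph{history} of $a$ is an infinite path $w=(a,a_{-1},a_{-2},\dots)$ in this tree. We give the set of histories its uniform probability measure. We write $g_{w,n}$ for the germ of the inverse of $f^n$ that sends $a$ to $a_{-n}$.

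\begin{lemma}\label{le-mass}
Let $p_1:\Gamma\to X$ and $p_2:\Gamma\to X_2$ be surjective holomorphic maps between compact complex manifolds of dimension $k$. Let $\omega_2$ be a Gauduchon metric on $X_2$. Then every positive closed $(1,1)$-current $T$ on $X$ satisfies
$$\int_\Gamma p_1^*T\wedge p_2^*\omega_2^{k-1}\le c\,\|T\|\int_\Gamma p_1^*\omega\wedge p_2^*\omega_2^{k-1},$$
where $c$ depends only on $(X,\omega)$. In particular, $\|\Lambda^nT\|\lesssim\delta^n\|T\|$.
\end{lemma}

\begin{proof}
The Bott--Chern cohomology of $X$ has finite dimension, and the class of $T$ depends continuously on $T$. Hence $T=\alpha+\ddc\psi$, with $\psi$ quasi-p.s.h., $\alpha$ smooth and $\alpha\le c\|T\|\omega$. The term $\ddc(\psi\circ p_1)$ contributes nothing, because $p_2^*\omega_2^{k-1}$ is $\ddc$-closed. For the last assertion, take for $\Gamma$ a desingularization of the graph of $f^n$ and use (\ref{eq-mass}).
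\end{proof}

We use two known facts. Lines through the origin of $\C^k$ are measured by the unitarily invariant probability measure $d\ell$ on $\P^{k-1}$.

\smallskip
(A) There is $\tau_1\in(0,1)$ with the following property. If a holomorphic map $g$ from a disc $\Delta$ to $X$ has small enough area $S$, counted with multiplicity, then $\diam g(\tau_1\Delta)\le\sqrt S$. Here $\tau_1\Delta$ is the concentric disc whose radius is $\tau_1$ times that of $\Delta$. See \cite[Lemma 1.55]{DSbook}, and \cite[Section 3]{DNT} for arbitrary compact complex manifolds.

\smallskip
(B) There is $\tau_2\in(0,1)$, depending only on $k$, with the following property. Let $h$ be a germ of holomorphic function at $0\in\C^k$. Suppose that for a set of lines $\ell$ of measure at least $1/2$, the germ $h|_\ell$ extends holomorphically to $\ell\cap\B_r$ with modulus at most $1$. Then $h$ extends holomorphically to $\B_{\tau_2r}$ with modulus at most $1$. This is the Sibony--Wong theorem \cite{SW}; see also \cite[Section 3]{DNT}.

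\begin{proposition}\label{pr-branch}
Let $a\notin\Pc$, $\epsilon>0$ and $d_{k-1}/d<\theta<1$. There are a ball $B$ centered at $a$, a constant $C$, and a set $W$ of histories of $a$ of probability at least $1-\epsilon$, with the following property. For all $w\in W$ and $n\ge0$, the germ $g_{w,n}$ extends holomorphically to $B$ and $\|Dg_{w,n}\|\le C\theta^{n/2}$ on $B$.
\end{proposition}

\begin{proof}
We may assume that $\delta<\theta$. Identify a neighborhood of $a$ with $\B_3$, with $a=0$. Let $H$ be the union of the components of $\Sigma$ of codimension one, and $Z$ the union of the other components. By Lemma \ref{le-mass}, the effective divisor $D_n:=(f^n)_*[H]$ has mass $\lesssim\delta^nd^n$.

\smallskip\noindent
\emph{Step 1: lifting discs.} Let $N$ be a large integer. Take $r<1$ so small that $\B_{2r}\cap\Sigma_N=\varnothing$. For $b\in\B_r\setminus\Pc$ and $\ell\in\P^{k-1}$, let $\Delta=\Delta(b,\ell)$ be the disc of center $b$, radius $r$ and direction $\ell$. Say that a history $w$ of $b$ \emph{lifts along $\Delta$} if the inclusion $g_0:\Delta\to X$ has successive lifts $g_n:\Delta\to X'$ with $f\circ g_n=g_{n-1}$ and $g_n(b)=b_{-n}$. Since $\Delta$ is simply connected, $g_n$ has $d$ lifts unless $g_n(\Delta)$ meets $\Sigma$. This does not happen for $n<N$.

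Consider the points $f^n(z)$ with $z\in Z$ and $z,\dots,f^{n-1}(z)\notin\Cc$. They form a subset of $\Pc$ which is a countable union of submanifolds of codimension at least two. Almost every line through $b$ avoids this set, and for such a line no $g_n(\Delta)$ meets $Z$.

If $g_n(x)\in H$ for some $x\in\Delta$, then $g_n$ extends to a biholomorphic map near $x$, and it contributes the divisor $g_n^*[H]$ to $D_n$ near $x$. Distinct lifts take distinct values at $x$, so their contributions add up. Thus the number of lifts of order $n$ that meet $H$ is at most the intersection number of $D_n$ with $\Delta$.

This number can only increase if we replace $\Delta$ by the concentric disc of radius $1$. By Crofton's formula, its mean over $\ell$ is therefore $\lesssim\|D_n\|$, with a constant \emph{independent of $r$, $N$ and $b$}. So the pairs $(w,\ell)$ such that $w$ does not lift along $\Delta(b,\ell)$ have probability $\lesssim\sum_{n\ge N}\delta^n$. We fix $N$ so that this probability is at most $\epsilon/4$, and then we fix $r$.

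\smallskip\noindent
\emph{Step 2: areas.} Put $\tau:=\tau_1\tau_2$. By (\ref{eq-mass}) and Fubini's theorem,
$$\int_{b\in\B_{\tau r/2}}\int_{\ell}\Big(\int_{\Delta(b,\ell)}\Lambda^n\omega\Big)\,d\ell\,db\lesssim\delta^n .$$
The constant may now depend on $r$. Since $\delta<\theta$, we can choose $b\in\B_{\tau r/2}\setminus\Pc$ with
$$\int_\ell\ \sum_{n\ge0}\theta^{-n}\Big(\int_{\Delta(b,\ell)}\Lambda^n\omega\Big)\,d\ell<\infty .$$
The inner integral is at least $d^{-n}$ times the sum of the areas of the lifts of order $n$. By Markov's inequality, there is $M$ such that the following event has probability at least $1-\epsilon/2$: the history $w$ lifts along $\Delta(b,\ell)$, and the area of $g_n$ is at most $M\theta^n$ for every $n$. Call $w$ \emph{good} if this holds for a set of lines $\ell$ of measure at least $1/2$. Good histories have probability at least $1-\epsilon$.

\smallskip\noindent
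\emph{Step 3: from discs to a ball.} Let $w$ be good and let $n\ge N'$, where $N'$ is large and depends only on $M$, $\theta$ and $X$. By (A), for half of the lines $\ell$, the set $g_n(\tau_1\Delta(b,\ell))$ lies within distance $\sqrt M\theta^{n/2}$ of $b_{-n}$. Apply (B) to the coordinates of $g_{w,n}$ in a chart centered at $b_{-n}$. We find that $g_{w,n}$ extends to the ball $B'$ of center $b$ and radius $\tau r$, with image of diameter $\lesssim\theta^{n/2}$. Cauchy's inequality gives $\|Dg_{w,n}\|\lesssim\theta^{n/2}$ on $\B_{\tau r/4}$, uniformly in $w$.

By analytic continuation, these extensions are sections of the covering $f^n$ over $B'\setminus\Sigma_n$, and they are compatible as $n$ varies. That set is connected and contains both $a$ and $b$. So distinct sections take distinct values at $a$.

Let $W$ be the set of histories of $a$ such that, for each $n\ge N'$, the point $a_{-n}$ is the value at $a$ of one of these sections. At each level there are at least $(1-\epsilon)d^n$ such values, so $W$ has probability at least $1-\epsilon$. To include the finitely many germs of order $n<N'$, take for $B$ a ball around $a$ that is relatively compact in $\B_{\tau r/4}\setminus\Sigma_{N'}$.
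\end{proof}

For $x,x'\notin\Pc$, put
$$t(x,x'):=\inf_A\ \limsup_{n\to\infty}\ d^{-n}\sum_{y\in f^{-n}(x)}\dist(y,Ay),$$
where $A$ runs over the isomorphisms from the tree of $x$ to the tree of $x'$. This is a pseudo-distance on $X\setminus\Pc$.

\begin{lemma}\label{le-tree}
We have $t(x,x')=0$ for all $x,x'\notin\Pc$.
\end{lemma}

\proof
We first show that $t$ is continuous. Let $a,\epsilon,B,W$ be as in Proposition \ref{pr-branch}, and let $x\in B\setminus\Pc$. As in Step 3, the rule $g_{w,n}(a)\mapsto g_{w,n}(x)$, for $w\in W$, is an isomorphism between two subtrees. Every vertex has $d$ children, so it extends to an isomorphism of the whole trees. Hence $t(a,x)\le\epsilon\diam X$.

Now let $B$ be any ball that is relatively compact in a chart. For almost every $(b,b')\in B\times B$, the real segment $[b,b']$ avoids $\Pc$, which has real codimension two. Lifting this segment gives an isomorphism of trees. The mean length of its lifts of order $n$ is $\lesssim\int_0^1\rho_n(sb+(1-s)b')\,ds$, where $\rho_n$ is the mean of $\|Dg\|$ over the $d^n$ local inverses $g$ of $f^n$.

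By the Cauchy--Schwarz inequality and (\ref{eq-mass}), $\int_B\rho_n\lesssim\delta^{n/2}$. Since $s\ge1/2$ or $1-s\ge1/2$, a change of variables gives
$$\int_{B\times B}\int_0^1\rho_n(sb+(1-s)b')\,ds\,db\,db'\lesssim\int_B\rho_n\lesssim\delta^{n/2}.$$
This is summable in $n$, so $t(b,b')=0$ for almost every pair. By continuity, $t$ vanishes on $(B\setminus\Pc)^2$. The lemma follows because $X$ is connected.
\endproof

\begin{proof}[Proof of Theorem \ref{th1} $(i)$ and $(ii)$]
Let $\varphi$ be a continuous function. By Lemma \ref{le-tree}, $\Lambda^n\varphi(x)-\Lambda^n\varphi(x')\to0$ for all $x,x'\notin\Pc$. Integrate in $x'$ against $\mu_f$. Since $\mu_f(\Pc)=0$ and $\langle\mu_f,\Lambda^n\varphi\rangle=\langle\mu_f,\varphi\rangle$, we get
$$\Lambda^n\varphi(x)\to\langle\mu_f,\varphi\rangle\qquad\text{for every }x\notin\Pc .$$
Dominated convergence gives $(i)$. It also shows that $\mu_f$ is mixing.

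For every proper analytic set $V$, there is a quasi-p.s.h. function bounded above by $\log\dist(\cdot,V)$; see \cite[Lemma 2.1]{DP}. So $\mu_f$ integrates $\log\dist(\cdot,V)$. In particular, it is adapted.

Apply Proposition \ref{pr-branch} with $\epsilon=1/2$ at a point of the support of $\mu_f$ outside $\Pc$. The set $E_n:=\bigcup_{w\in W}g_{w,n}(B\setminus\Pc)$ satisfies
$$\mu_f(E_n)=\langle\mu_f,\Lambda^n\mathbf 1_{E_n}\rangle\ge\mu_f(B)/2>0 .$$
On $E_n$ we have $\|(Df^n)^{-1}\|\le C\theta^{n/2}$. By Oseledets' theorem, $-\frac1n\log\|(Df^n)^{-1}\|$ tends to $\chi_k$ almost everywhere. Hence $\chi_k\ge-\frac12\log\theta$. Letting $\theta$ decrease to $d_{k-1}/d$ gives $(ii)$.
\end{proof}

\section{Entropy and volume growth}\label{sec-ent}

No assumption on the degrees is made until the end of the proof of Proposition \ref{pr-vol}. Two sequences in a compact metric space $Y$ are \emph{$(n,\epsilon)$-separated} if their terms of some index $j\le n$ are at distance at least $\epsilon$. We use the following form of the Brin--Katok theorem \cite{BK}.

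\smallskip
(C) Let $\nu$ be an ergodic shift-invariant probability measure on $Y^\N$, and let $h<h(\nu)$ and $c>0$. There is $\epsilon>0$ such that, for all large $n$, every Borel set of measure at least $c$ contains $e^{nh}$ or more pairwise $(n,\epsilon)$-separated sequences.

\smallskip
This applies to an ergodic measure of $f$, viewed as a measure on the space of orbits. We also use the estimate
\begin{equation}\label{eq-loj}
\|Df\|+\|D^2f\|\le C\dist(\cdot,I)^{-p}
\end{equation}
for some constants $C$ and $p$, with the convention $\dist(\cdot,\varnothing)=1$. It follows from \L ojasiewicz's inequality on a desingularization of the graph; see \cite[Lemma 2.1]{DD}, whose proof does not use a K\"ahler form.

We begin with a linear boundary value problem. Products of copies of $\C^k$ carry the maximum of the Euclidean norms.

\begin{lemma}\label{le-lin}
Let $A_0,\dots,A_{n-1}$ be endomorphisms of $\C^k$, and put $A^{j,i}:=A_{j-1}\cdots A_i$ for $i\le j$. Suppose that for some $K\ge1$, $L\in\R$ and $0\le u\le k$,
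$$\|\wedge^qA^{j,i}\|\le Ke^{(j-i)L}\quad\text{for all $q$ and }0\le i\le j\le n,\qquad \|\wedge^uA^{n,0}\|\ge K^{-1}e^{nL}.$$
Then there are orthogonal projections $P$ and $Q$, onto subspaces $F_0$ and $E_n$ of dimensions $k-u$ and $u$, such that the map
$$\mathcal L(v_0,\dots,v_n):=\big(Pv_0,\ (v_j-A_{j-1}v_{j-1})_{1\le j\le n},\ Qv_n\big)$$
is an isomorphism onto $F_0\times(\C^k)^n\times E_n$ with $\|\mathcal L^{-1}\|\le(n+2)K^4$.
\end{lemma}

\proof
Let $E_0$ be spanned by right singular vectors of $A^{n,0}$ for its $u$ largest singular values. Put $E_j:=A^{j,0}E_0$. Let $Q$ be the orthogonal projection onto $E_n$, and put $F_j:=\ker(QA^{n,j})$. Then $\C^k=E_j\oplus F_j$ and $F_0=E_0^\perp$. The map $A_j$ sends $E_j$ bijectively onto $E_{j+1}$ and sends $F_j$ into $F_{j+1}$. Let $\Pi_j$ be the projection onto $E_j$ along $F_j$. We claim that for $i\le j$,
\begin{equation}\label{eq-dich}
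\|A^{j,i}(1-\Pi_i)\|\le K^4,\qquad \|(A^{j,i}|_{E_i})^{-1}\Pi_j\|\le K^4 .
\end{equation}

Let $\xi_0$ be a unit $u$-vector spanning $\wedge^uE_0$, and $\zeta_n$ a unit $u$-covector with kernel $F_n$. Let $\xi_j$ be the image of $\xi_0$ by $A^{j,0}$, and $\zeta_j$ the pull-back of $\zeta_n$ by $A^{n,j}$. Then $|\xi_j|\le Ke^{jL}$ and $|\zeta_j|\le Ke^{(n-j)L}$. The number $J:=|\zeta_j(\xi_j)|$ does not depend on $j$ and equals $\|\wedge^uA^{n,0}\|$.

Let $v\in\C^k$ and $v':=A^{j,i}(1-\Pi_i)v\in F_j$. Then $\xi_j\wedge v'$ is the image of $\xi_i\wedge v$ by $A^{j,i}$. Its contraction with $\zeta_j$ is $\pm\zeta_j(\xi_j)v'$. Hence
$$J|v'|\le|\zeta_j|\,\|\wedge^{u+1}A^{j,i}\|\,|\xi_i|\,|v|\le K^3e^{nL}|v| .$$
Next, let $v''\in E_i$ satisfy $A^{j,i}v''=\Pi_jv$. Then $\iota_{v''}\zeta_i$ is the pull-back of $\iota_v\zeta_j$ by $A^{j,i}$. The contraction of $\xi_i$ with it is $\pm\zeta_i(\xi_i)v''$. Hence
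$$J|v''|\le|\xi_i|\,\|\wedge^{u-1}A^{j,i}\|\,|\zeta_j|\,|v|\le K^3e^{nL}|v| .$$
Since $J\ge K^{-1}e^{nL}$, this proves (\ref{eq-dich}). One of the two estimates is trivial when $u=0$ or $u=k$.

The equation $\mathcal L(v)=(\alpha,(z_j),\beta)$ has the solution
$$v_j=A^{j,0}\alpha+\sum_{1\le i\le j}A^{j,i}(1-\Pi_i)z_i-\sum_{j<i\le n}(A^{i,j}|_{E_j})^{-1}\Pi_iz_i+(A^{n,j}|_{E_j})^{-1}\beta .$$
The source and the target of $\mathcal L$ have the same dimension, so the lemma follows from (\ref{eq-dich}).
\endproof

Write $S_n\varphi:=\varphi+\varphi\circ f+\dots+\varphi\circ f^{n-1}$.

\begin{proposition}\label{pr-vol}
Let $\nu$ be an adapted ergodic measure with exactly $u$ positive Lyapunov exponents. For every continuous real function $\varphi$ on $X$,
$$h(\nu)+\langle\nu,\varphi\rangle\le\limsup_{n\to\infty}\frac1n\log\int_Xe^{S_n\varphi}\,(f^n)^*\omega^u\wedge\omega^{k-u}.$$
\end{proposition}

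\proof
Put $L:=\chi_1+\dots+\chi_u\ge0$. This is the largest of the growth rates $\chi_1+\dots+\chi_q$ of $\|\wedge^qDf^n\|$, for $0\le q\le k$. Fix $\eta>0$ and put $K:=e^{\eta n}$.

For $x\in X$ with orbit $x_j:=f^j(x)$, take charts centered at the points $x_j$, obtained from a fixed finite atlas by translations. Let $f_j$ be the map $f$ read in the charts at $x_j$ and $x_{j+1}$, and put $A_j:=Df_j(0)$. We claim that for $\nu$-almost every $x$ and all large $n$:
\begin{itemize}
\item[(a)] for $j<n$, the map $f_j$ is holomorphic on $\B_{2/K}$ and $\|D^2f_j\|\le K$ there;
\item[(b)] the matrices $A_j$ satisfy the hypotheses of Lemma \ref{le-lin}.
\end{itemize}

For an integrable function $\psi$, Birkhoff's theorem gives, almost everywhere and uniformly in $0\le i\le j\le n$,
\begin{equation}\label{eq-birk}
\sum_{i\le l<j}\psi(x_l)=(j-i)\langle\nu,\psi\rangle+o(n).
\end{equation}
In particular $\max_{l\le n}|\psi(x_l)|=o(n)$. Taking $\psi=\log\dist(\cdot,I)$ and using (\ref{eq-loj}) proves (a).

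The lower bound in (b) follows from Kingman's theorem. The same theorem gives, for each $q$, an integer $N$ and an integrable function $\psi\ge\frac1N\log\|\wedge^qDf^N\|$ with $\langle\nu,\psi\rangle\le L+\eta/2$. Cut $[i,j]$ into blocks of length $N$ and two shorter end pieces, and average over the $N$ possible positions of the blocks. The end pieces contribute at most $o(n)$, so
$$\log\|\wedge^qA^{j,i}\|\le\sum_{i\le l<j}\psi(x_l)+o(n).$$
Together with (\ref{eq-birk}), this proves (b).

Suppose that $x$ and $n$ satisfy (a) and (b). Put $M:=(n+2)K^4$ and $s:=1/(2MK)$. Consider the map
$$\mathcal F(y_0,\dots,y_n):=\big(Py_0,\ (y_j-f_{j-1}(y_{j-1}))_{1\le j\le n},\ Qy_n\big).$$
On the closed ball of radius $s$ we have $\|D\mathcal F-\mathcal L\|\le1/(2M)$. By the contraction principle, the image of this ball contains the ball of radius $s/(2M)$.

Let $V(x)$ be the set of points $y$ whose orbit $y_0,\dots,y_n$, read in our charts, stays in $\B_{2s}$. We have shown that $\Psi(y):=(Py_0,Qy_n)$ maps $V(x)$ onto a set containing the ball of radius $s/(2M)$ in $F_0\times E_n$. The pull-back of the Euclidean volume form by $\Psi$ is $\lesssim(f^n)^*\omega^u\wedge\omega^{k-u}$. Therefore, for large $n$,
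\begin{equation}\label{eq-locvol}
\int_{V(x)}(f^n)^*\omega^u\wedge\omega^{k-u}\ge e^{-19k\eta n}.
\end{equation}

For large $n$, the points $x$ that satisfy (a), (b) and $S_n\varphi(x)\ge n(\langle\nu,\varphi\rangle-\eta)$ form a set of measure at least $1/2$. Let $h<h(\nu)$. By (C), this set contains at least $e^{nh}$ points with $(n,\epsilon)$-separated orbits. Since $s\to0$, the corresponding sets $V(x)$ are disjoint for large $n$, and $S_n\varphi\ge n(\langle\nu,\varphi\rangle-2\eta)$ on them. We sum (\ref{eq-locvol}) over these points, and then let $\eta\to0$ and $h\to h(\nu)$.
\endproof

\begin{proof}[End of the proof of Theorem \ref{th1}]
The measure $\mu_f$ is adapted and ergodic, and it has $k$ positive exponents. Proposition \ref{pr-vol} with $\varphi=0$ gives $h(\mu_f)\le\log d$. The reverse inequality is in \cite[Theorem 1.1]{Vu}.

Thus $(X,f,\mu_f)$ is a \emph{uniform $d$-to-one endomorphism}: its entropy is $\log d$, almost every point has $d$ preimages, and each of them has conditional probability $1/d$. With $A$ running over the isomorphisms of trees, put
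$$\bar t_N(x,x'):=\min_A\frac1N\sum_{n=1}^Nd^{-n}\sum_{y\in f^{-n}(x)}\dist(y,Ay).$$
We apply the theorem of Hoffman and Rudolph \cite{HR}, with the identity of $X$ as generating function. It says that the system is isomorphic to the uniform one-sided Bernoulli shift if the following holds. For every $\epsilon>0$ and all large $N$, there is a set $G$ of measure greater than $1-\epsilon$ such that $\bar t_N<\epsilon$ on $G\times G$.

Fix $x_0\notin\Pc$. By Lemma \ref{le-tree}, $\bar t_N(x,x_0)\to0$ for every $x\notin\Pc$. So we can take $G:=\{\bar t_N(\cdot,x_0)<\epsilon/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The inequality $h(\nu)\le\log d_u$ is Proposition \ref{pr-vol} with $\varphi=0$. This also settles the case $u=k-1$ of the second assertion. So assume that $d=d_k>d_{k-1}$, $u=k$ and $h(\nu)=\log d$. We must show that $\nu=\mu_f$.

Let $\varphi$ be continuous, with $\Lambda e^\varphi\le1$ on $X\setminus\Sigma$. By induction, $\Lambda^ne^{S_n\varphi}\le1$ outside $\Pc$. So $\int e^{S_n\varphi}(f^n)^*\omega^k\lesssim d^n$, and Proposition \ref{pr-vol} gives the implication
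\begin{equation}\label{eq-var}
\Lambda e^\varphi\le1\ \text{ on }X\setminus\Sigma\quad\Longrightarrow\quad\langle\nu,\varphi\rangle\le0 .
\end{equation}
By monotone convergence, it remains true for bounded lower semicontinuous $\varphi$.

We first prove that $\nu(X')=1$. No exponent is $-\infty$, so $\nu(\Cc)=0$. Let $O$ be an open neighborhood of $\Cc$, and let $R$ be the set of points of $X\setminus\Sigma$ with no preimage in $O$.

The set $R$ is compact. Indeed, let $y$ be a limit of points of $R$. Along a subsequence, their preimages converge to $d$ points outside $O$. These points are distinct, because $f$ is locally injective outside $\Cc$. The $d$ corresponding local inverses of $f$ exhaust the graph of $f$ over a neighborhood of $y$. Hence $y\notin\Sigma$ and $y\in R$. It follows that $R':=f^{-1}(R)$ is a compact subset of $X'$.

Fix $c>0$ with $(d-1)e^c+e^{-1}\le d$. Define $\varphi:=-1$ on $\overline O$, $\varphi:=0$ on $R'\setminus\overline O$, and $\varphi:=c$ elsewhere. This function is lower semicontinuous and satisfies $\Lambda e^\varphi\le1$. By (\ref{eq-var}),
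$$c\,\nu(X\setminus X')\le(1+c)\,\nu(\overline O).$$
Shrinking $O$ to $\Cc$ gives $\nu(X')=1$. By invariance, $\nu(\Sigma)=0$.

Now let $\phi$ be a continuous real function with compact support in $X'$. The function $\psi:=\phi-(\Lambda\phi)\circ f$ has the same properties, and $\Lambda\psi=0$. For small real $s$, we thus have $\Lambda e^{s\psi}\le e^{s^2\|\psi\|_\infty^2}$. By (\ref{eq-var}), $s\langle\nu,\psi\rangle\le s^2\|\psi\|^2_\infty$, so $\langle\nu,\psi\rangle=0$. By invariance, $\langle\nu,\phi\rangle=\langle\nu,\Lambda\phi\rangle$. This means that $f^*\nu=d\,\nu$.

In particular, $\nu(f(E))\le d\,\nu(E)$ for every Borel set $E\subset X'$. By induction $\nu(\Sigma_n)=0$ for all $n$, so $\nu(\Pc)=0$. Theorem \ref{th1} $(i)$ now gives $\nu=d^{-n}(f^n)^*\nu\to\mu_f$, as required.

Almost every ergodic component of an adapted measure is adapted. So the last two assertions follow from the ergodic decomposition of entropy and the variational principle.
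\end{proof}

\section{Manifolds of large algebraic dimension}\label{sec-alg}

In this section we prove Theorem \ref{th3}. Put $m:=a(X)\in\{k-1,k\}$, and keep the notation of Section \ref{sec-br}. Let $\pi:X\dashrightarrow Y$ be an algebraic reduction \cite{Ueno}. So $Y$ is a projective manifold of dimension $m$ with the same field of meromorphic functions as $X$, and the general fiber of $\pi$ is irreducible. The map $f$ induces a dominant rational self-map $\phi$ of $Y$ with $\pi\circ f=\phi\circ\pi$. Let $d'$ be the topological degree of $\phi$, and $d''$ the degree of $f$ on a general fiber. Then $d=d'd''$.

By Hironaka's flattening theorem \cite{Hir}, after blowing up $Y$ we may assume that the graph of $\pi$ is equidimensional over $Y$. Its fibers, with their multiplicities, then form a continuous family of cycles $C_y\subset X$ of dimension $k-m$; see \cite{Bar}. In particular, their volumes are bounded. Let $\widehat X$ be a desingularization of this graph, with projections $\sigma:\widehat X\to X$ and $\widehat\pi:\widehat X\to Y$. Fix a K\"ahler form $\omega_Y$ on $Y$.

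\begin{lemma}\label{le-red}
$(i)$ There is a hypersurface $Z\subset Y$ such that $\widehat\pi^{-1}(Z)$ contains $\sigma^{-1}(I)$, the exceptional locus of $\sigma$, and the critical set of $\widehat\pi$.

$(ii)$ The number $\lambda:=\max_{q<m}d_q(\phi)$ is smaller than $d'$.
\end{lemma}

\proof
For $(i)$, it suffices to show that no proper analytic subset of $\widehat X$ dominates $Y$. This is clear if $m=k$. If $m=k-1$, such a subset would contain a divisor $E$ dominating $Y$. For large $j$, the divisor $jE$ is very ample on the general fiber, which is an irreducible curve. The coherent sheaf $\widehat\pi_*\mathcal O(jE)$ becomes globally generated after twisting by an ample line bundle. Its sections then separate the points of a general fiber. This gives $a(X)=k$, a contradiction.

For $(ii)$, let $T:=\sigma_*\widehat\pi^*\omega_Y$, and let $\widehat\omega$ be a Gauduchon metric on $\widehat X$. Applying Lemma \ref{le-mass} twice, we see that $\sigma^*(f^n)_*T$ has mass $\lesssim\delta^nd^n$. On a Zariski open set, this positive current equals $(d'')^n\,\widehat\pi^*(\phi^n)_*\omega_Y$. We have $\widehat\omega\gtrsim\widehat\pi^*\omega_Y$, and the volumes of the fibers of $\widehat\pi$ are bounded below. So Fubini's theorem gives
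$$(d'')^n\int_Y(\phi^n)_*\omega_Y\wedge\omega_Y^{m-1}\lesssim\delta^nd^n .$$
Hence $d_{m-1}(\phi)\le\delta d'<d'$. We conclude by the log-concavity of the dynamical degrees on the projective manifold $Y$.
\endproof

Put $U:=\sigma(\widehat\pi^{-1}(Y\setminus Z))$. Then $f$ is holomorphic on $U$, and $\pi:U\to Y\setminus Z$ is a proper submersion with fibers $C_y$. Let $\Omega$ be the dense set of points whose forward orbit stays in $U$. If $x\in\Omega$ and $y=\pi(x)$, then $\phi$ is holomorphic at $y$, and $f$ maps $C_y$ onto $C_{\phi(y)}$ with degree $d''$.

An invariant measure may be carried by $X\setminus U$, so we pass to a space of sequences. Let $\mathcal X$ be the closure in $(X\times Y)^\N$ of the set of sequences $(f^j(x),\pi(f^j(x)))_{j\ge0}$ with $x\in\Omega$. It is compact and invariant under the shift. Its projection to $X^\N$ contains every orbit that avoids $I$. Hence any ergodic measure $\nu$ of $f$ lifts to an ergodic shift-invariant measure $\widehat\nu$ on $\mathcal X$. Let $\nu_Y$ be the image of $\widehat\nu$ in $Y^\N$, and $\nu_0$ the law of the first term $y_0$. The next two lemmas use Gromov's method of counting separated orbits by volume \cite{Gro}.

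\begin{lemma}\label{le-rel}
We have $h(\nu)\le h(\nu_Y)+\log d''$.
\end{lemma}

\proof
If $m=k$, each $C_y$ is a point, and $\nu$ is a factor of $\nu_Y$. Assume that $m=k-1$, and fix a sequence $(y_j)$ in the projection of $\mathcal X$ to $Y^\N$. Let $R\subset C_{y_0}$ be the set of points $x$ whose orbit avoids $I$ and satisfies $(f^j(x),y_j)_j\in\mathcal X$. Let $O_n$ be the Zariski open set of points $x$ with $x,\dots,f^{n-1}(x)\notin I$.

For $y\in\pi(\Omega)$, we have $\int_{C_y}(f^j)^*\omega\lesssim(d'')^j$, uniformly in $y$ and $j$. Letting $y$ tend to $y_0$, we get
$$\int_{C_{y_0}\cap O_n}\ \sum_{j=0}^n(f^j)^*\omega\lesssim(n+1)(d'')^n .$$
The left side bounds the area of a compact analytic curve in $X^{n+1}$ that contains $(x,f(x),\dots,f^n(x))$ for every $x\in R$. By Lelong's inequality, a ball of radius $\epsilon$ centered on this curve contains area $\gtrsim\epsilon^2$, uniformly in $n$. So $R$ is a union of at most $N_n:=C_\epsilon(n+1)(d'')^n$ sets, in each of which any two orbits stay at distance less than $\epsilon$ up to time $n$.

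Let $\xi$ be a finite partition of $X$ whose boundary has $\nu$-measure zero. Let $V$ be the $\epsilon$-neighborhood of this boundary. Let $\xi'$ be the partition formed by $X\setminus V$ and the sets $A\cap V$ with $A\in\xi$. Write $\xi_n$ and $\xi_n'$ for the partitions by itineraries of length $n$.

Two orbits that stay $\epsilon$-close and have the same $\xi'$-itinerary have the same $\xi$-itinerary. So, conditioning on the $\sigma$-algebra $\mathcal B$ of the sequence $(y_j)$,
$$H_{\widehat\nu}(\xi_n\,|\,\mathcal B)\le nH_\nu(\xi')+\log N_n .$$
The Abramov--Rokhlin formula (see \cite{LW}) gives $h(\nu,\xi)\le h(\nu_Y)+H_\nu(\xi')+\log d''$. As $\epsilon\to0$, we have $H_\nu(\xi')\to0$. It remains to let the diameter of $\xi$ tend to zero.
\endproof

\begin{lemma}\label{le-base}
If $h(\nu_Y)>\log\lambda$, then $\nu_0$ gives no mass to proper analytic subsets of $Y$.
\end{lemma}

\proof
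Suppose that $\nu_0(V)>0$ for some hypersurface $V$. Let $G_n\subset Y^{n+1}$ be the closure of the set of general orbits $(y,\phi(y),\dots,\phi^n(y))$. It is irreducible of dimension $m$, and it contains $(y_0,\dots,y_n)$ for $\nu_Y$-almost every sequence.

The set $G_n\cap\{y_0\in V\}$ has pure dimension $m-1$. The current $[V]$ is cohomologous to a smooth form, and $\omega_Y$ is closed. So for any $\lambda'>\lambda$, the volume of this set is
$$\lesssim\int_Y\omega_Y\wedge\Big(\sum_{j=0}^n(\phi^j)^*\omega_Y\Big)^{m-1}\lesssim(n+1)^{m-1}(\lambda')^n .$$
The last step is the Dinh--Sibony estimate \cite{DS05}, in the form of \cite[Lemme 5]{DT}: each mixed integral of $\omega_Y$ and $m-1$ forms $(\phi^j)^*\omega_Y$ with $j\le n$ is $\lesssim(\lambda')^n$.

By Lelong's inequality, the number of $(n,\epsilon)$-separated sequences in the support of $\nu_Y$ with $y_0\in V$ obeys the same bound, up to a constant depending on $\epsilon$. By (C), we get $h(\nu_Y)\le\log\lambda$, a contradiction.
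\endproof

\begin{proof}[End of the proof of Theorem \ref{th3}]
By the ergodic decomposition, it suffices to show that an ergodic measure $\nu$ with $h(\nu)\ge\log d$ is equal to $\mu_f$. Lemmas \ref{le-rel} and \ref{le-red} give $h(\nu_Y)\ge\log d'>\log\lambda$. By Lemma \ref{le-base}, $\nu_0$ does not charge $Z$ or any other proper analytic subset. Therefore $\nu(U)=1$, and $\nu_0=\pi_*\nu$ is a $\phi$-invariant measure of entropy $h(\nu_Y)\ge\log d'$.

Consider a rational self-map of a projective manifold whose topological degree $d'$ exceeds its other dynamical degrees. By Guedj \cite{Guedj} and Dinh--Sibony \cite{DS05}, its equilibrium measure is its only invariant measure of entropy at least $\log d'$. Thus $\nu_0$ is the equilibrium measure of $\phi$. In particular, it integrates $\log\dist(\cdot,Z)$, and its $m$ Lyapunov exponents are positive.

Since $\sigma^{-1}(I)\subset\widehat\pi^{-1}(Z)$, \L ojasiewicz's inequality gives $\dist(x,I)\gtrsim\dist(\pi(x),Z)^p$ on $U$, for some $p$. So $\nu$ is adapted.

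Finally, $D\pi\circ Df^n=D\phi^n\circ D\pi$. Suppose that $x$ and $f^n(x)$ lie in a fixed compact subset of $U$. As $\pi$ is a submersion there, the $m$-th singular value of $Df^n(x)$ is $\gtrsim\|D\phi^n(\pi(x))^{-1}\|^{-1}$. By recurrence, $\nu$ has at least $m\ge k-1$ positive exponents. Theorem \ref{th2} gives $\nu=\mu_f$.
\end{proof}

\section{An example}\label{sec-ex}

The following map does not satisfy $d_k>d_{k-1}$, so it does not settle the question left open in the introduction. It shows that the question cannot be answered by log-concavity, or even by unimodality, of the dynamical degrees of general maps.

\begin{proposition}
There is an automorphism of a compact complex manifold of dimension $10$ with $d_5<\min(d_1,d_9)$.
\end{proposition}

\proof
Let $G:=\mathrm{SL}_2(\C)$. By \cite{Mil}, there are a torsion-free cocompact lattice $\Gamma\subset G$ and a non-zero homomorphism $\chi:\Gamma\to\Z$. Choose a smooth real function $\psi$ on $G$ with $\psi(\gamma g)=\psi(g)+\chi(\gamma)$ for $\gamma\in\Gamma$. It is Lipschitz for any left-invariant metric.

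Let $A\in\mathrm{GL}_7(\Z)$ be the companion matrix of $x^7-x^6-\dots-x-1$, which is the minimal polynomial of a Pisot unit. Its eigenvalues are simple and satisfy $|\lambda_1|>1>|\lambda_2|\ge\dots\ge|\lambda_7|$. Put $l_j:=\log|\lambda_1\cdots\lambda_j|$. Then $l_0=l_7=0$ and $l_1>l_2>\dots>l_6>0$.

Let $\mathbb T:=\C^7/\Z[i]^7$, and let $N$ be a large integer. Define $X$ as the quotient of $G\times\mathbb T$ by the action $\gamma\cdot(g,z):=(\gamma g,A^{N\chi(\gamma)}z)$. Put
$$f(g,z):=(ga,z),\qquad a:=\mathrm{diag}(2,1/2).$$
Take linear coordinates $z_j$ in which $A$ is diagonal. The sum of a left-invariant Hermitian metric on $G$ and of $\sum_j|\lambda_j|^{-2N\psi(g)}|dz_j|^2$ descends to $X$. In orthonormal frames for this metric,
$$Df^n=\mathrm{Ad}(a^{-n})\oplus\mathrm{diag}\big(|\lambda_j|^{-Ns_n(g)}\big),\qquad s_n(g):=\psi(ga^n)-\psi(g).$$

By subadditivity, $c:=\lim\frac1n\max|s_n|$ exists. To see that $c>0$, take $\gamma\in\Gamma$ with $\chi(\gamma)\neq0$, and write $\gamma=g\,\mathrm{diag}(\zeta,\zeta^{-1})\,g^{-1}$ with $|\zeta|>1$. Then $ga^n$ stays at bounded distance from $\gamma^jg$, where $j$ is the integer part of $n\log2/\log|\zeta|$. So $|s_n(g)|$ grows linearly.

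If $w\in G$ satisfies $wa=a^{-1}w$, then $s_n(ga^nw)=-s_n(g)+O(1)$. Hence both $\max s_n$ and $-\min s_n$ equal $cn+o(n)$. These extreme values are attained, up to $O(1)$, on balls of radius $e^{-Cn}$, where $C$ does not depend on $N$.

The density of $(f^n)^*\omega^q\wedge\omega^{10-q}$ is comparable to $\|\wedge^qDf^n\|^2$. The $j$-th exterior power of the second block of $Df^n$ has norm $e^{N|s_n|l_j}$ if $s_n\le0$, and $e^{N|s_n|l_{7-j}}$ if $s_n\ge0$. The first block has rank $3$ and does not depend on $N$. So, as $N\to\infty$,
$$\log d_q=2Nc\,\max\big\{\max(l_j,l_{7-j}):\ 0\le j\le7,\ q-3\le j\le q\big\}+O(1).$$
The maximum is $l_1$ for $q=1$ and for $q=9$, and it is $l_2$ for $q=5$. Since $l_2<l_1$, the proposition holds for large $N$.
\endproof

\end{document}
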